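\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\hC}{\hat C}
\newcommand{\hS}{\hat S}
\newcommand{\tchi}{\tilde\chi}

\begin{document}

\title{Accelerating NUT black holes without strings and singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present an explicit three-parameter family of solutions of the source-free Einstein--Maxwell equations which describe pairs of accelerating charged black holes. They are obtained from an accelerating NUT metric by an Ehlers--Harrison transformation with a critical value of its parameter. The whole axis is regular, so that there are no cosmic strings, struts or Misner strings, and the black-hole horizons are spheres. There is no curvature singularity either outside or inside the black holes. We construct the analytic extension across all four Killing horizons and prove that all its timelike, null and spacelike geodesics are complete.

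The proof does not require separability of the geodesic equation. It also applies to the vacuum accelerating NUT black holes of type~I found by Chng, Mann and Stelea, which were known to have no curvature singularities, and to those of type~D. We show that in these spacetimes a geodesic can be incomplete only by running into a string. In the new family there are no strings to run into. Closed timelike curves are absent near its axis, but they remain in some regions far from it.
\end{abstract}

\section{Introduction}
\label{intro}

The $C$-metric, interpreted by Kinnersley and Walker in 1970 \cite{KW}, is the basic exact model of accelerated black holes. It is singular in two ways. The curvature diverges inside the black holes, and a string or strut is attached to each of them. Its charged and rotating versions in the Pleba\'nski--Demia\'nski family \cite{PD} have the same two defects.

In 2006, Chng, Mann and Stelea \cite{CMS} found a vacuum solution which combines acceleration with a NUT parameter. Podolsk\'y and Vr\'atn\'y \cite{PV} wrote it as
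\begin{equation}
\dd s^2=\frac{1}{\alpha^2(x-y)^2}\bigg[-\frac{Y}{H}\,(\dd t+\omega\,\dd\varphi)^2
+H\Big(X\,\dd\varphi^2+\frac{\dd x^2}{X}+\frac{\dd y^2}{Y}\Big)\bigg], \label{typeI}
\end{equation}
where ${x\in[-1,1]}$, ${X=(1-x^2)(1+2\alpha Mx)}$, ${Y=(y^2-1)(1+2\alpha My)}$ and
\begin{equation}
H=1+\frac{\lambda^2Y^2}{(x-y)^4}\,,\qquad \omega=2\lambda\Big[1+2\alpha Mx+\frac{X}{(x-y)^2}\Big]. \label{typeIfun}
\end{equation}
They showed that it is of algebraic type~I, and that a nonzero NUT parameter $\lambda$ \emph{removes the curvature singularity}. The strings remain, and they become spinning Misner strings. Geodesic completeness was not established there.

Later, (\ref{typeI}) was identified as an Ehlers transform of the $C$-metric \cite{BC,AB}, and Ehlers--Harrison transforms of the Pleba\'nski--Demia\'nski metric were constructed \cite{AB,AstI,BCP}. A second accelerating NUT solution, of type~D, was found by Astorino \cite{AstD} and located within the Pleba\'nski--Demia\'nski family \cite{OPA}. Its horizons and null geodesics have recently been studied by Hong \cite{Hong1}. For the non-accelerating Taub--NUT metric with non-periodic time, the Kruskal extension was given in \cite{MKG}, and Cl\'ement, Gal'tsov and Guenouche \cite{CGG} proved completeness by integrating the geodesic equation. As Hong points out, their conclusions do not carry over to accelerating spacetimes without a further argument.

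Another line of work removes the strings. Ernst cancelled the conical defect of the $C$-metric by an external electromagnetic \cite{Ernst76} or gravitational \cite{Ernst78} field. Rotation was included in \cite{BK}, and swirling \cite{AstS} and Bertotti--Robinson \cite{OP,Hong2} backgrounds have been used in the same way. Astorino and Boldi \cite{AB} cancelled the Misner string of a seed against that created by an Ehlers transformation. These constructions address the axis, not the interior of the black hole. We know of no earlier accelerating black hole for which both kinds of singularity have been shown to be absent.

Here we obtain such black holes. We prove the following two statements.

\begin{itemize}
\item[(A)] \emph{For the three-parameter family (\ref{range}), the fields (\ref{metric}), (\ref{potential}) extend to an analytic solution of the source-free Einstein--Maxwell equations on a Hausdorff manifold. This manifold contains the whole axis, spherical black-hole horizons and acceleration horizons. All its geodesics are complete.}
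\item[(B)] \emph{Let ${\lambda\ne0}$ and ${0<2\alpha M<1}$. Every inextendible geodesic of the analytic extension of (\ref{typeI}) is complete unless it ends on a string. This can happen only if one of two fixed linear combinations of its energy and angular momentum vanishes. The same holds for the accelerating NUT metric of type~D.}
\end{itemize}

The generating technique behind (A) is standard, and the idea of using it to cancel axial defects is due to \cite{Ernst76,AB}. The new step is a choice of seed, Killing vector and parameter for which the strings cancel while the denominator of the transformation has no zero.

In Sec.~\ref{sec_seed} we introduce the seed metric and its twist potential. The new solution is given in Sec.~\ref{sec_new}, with the calculations collected in Appendices~A and~B. In Sec.~\ref{sec_reg} we prove its regularity and construct the analytic extension. Geodesic completeness is proved in Sec.~\ref{sec_geo}. In Sec.~\ref{sec_phys} we discuss the physical properties of the black holes, including the closed timelike curves which remain.

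\section{The seed metric and its twist potential}
\label{sec_seed}

Fix ${u_0>0}$ and put ${k=\cosh2u_0}$, ${\kappa=\sinh2u_0}$, ${a=\tanh u_0}$. For coordinates ${u\in[-u_0,u_0]}$ and $v$ we use the abbreviations
\begin{gather}
C=\cosh2u\,,\quad S=\sinh2u\,,\quad \hC=\cosh2v\,,\quad \hS=\sinh2v\,,\quad X=k-C\,,\quad Y=\hC-k\,,\nonumber\\
\Omega=\sinh(u-v)\,,\qquad \Sigma=\cosh2(u+v)=C\hC+S\hS\,,\qquad T=\coth(u-v)\,. \label{abbr}
\end{gather}
The seed is
\begin{equation}
\dd s_0^2=\frac{\Sigma}{\Omega^2}\Big(\frac{\dd u^2}{X}+\frac{\dd v^2}{Y}\Big)
+\frac{X\,(\hS\,\dd t+\hC\,\dd\varphi)^2-Y\,(C\,\dd t-S\,\dd\varphi)^2}{\Omega^2\,\Sigma}\,. \label{seed}
\end{equation}
It is a vacuum solution. Indeed, with ${p=\e^{2u}}$, ${q=\e^{-2v}}$ and Killing coordinates ${\varphi\pm t}$ it takes the original Pleba\'nski--Demia\'nski form \cite{PD}, with the vacuum polynomials ${-p+2kp^2-p^3}$ and ${q-2kq^2+q^3}$. Up to constant rescalings, it is the type~D accelerating NUT metric \cite{AstD,OPA,Hong1} with ${m=0}$ and ${\alpha l=a}$, in which ${\tanh u=\alpha l\cos\theta}$ and ${\tanh v=l/r}$.

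The coordinate $v$ is convenient for calculations, but it covers only a part of the spacetime. In terms of ${x=\tanh u}$ and ${y=\tanh v}$ all the functions are rational. In particular,
\begin{gather}
T=\frac{1-xy}{x-y}\,,\qquad \frac{\Sigma}{\Omega^2}=\frac{\Delta}{(x-y)^2}\,,\qquad \Delta\equiv(1+xy)^2+(x+y)^2>0\,,\nonumber\\
\frac{\dd v^2}{Y}=\frac{\dd y^2}{\Y}\,,\qquad \Y\equiv(1-y^2)^2\,Y=(k+1)(1-y^2)(y^2-a^2)\,. \label{rational}
\end{gather}
An identity between such functions, once verified on an open set, holds everywhere. The \emph{full domain} is
\begin{equation}
x\in[-a,a]\,,\qquad y\in\mathbb{R}\cup\{\infty\}\,,\qquad y\ne x\,, \label{domain}
\end{equation}
with $1/y$ used as the coordinate near ${y=\infty}$. The axes are at ${x=\pm a}$, and ${y\to x}$ is infinity. The zeros of $\Y$ divide the domain into the consecutive regions
\begin{equation}
{\rm I}^+\!:\ x<y<a\,,\quad {\rm II}^+\!:\ a<y<1\,,\quad {\rm III}\!:\ |y|>1\,,\quad
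{\rm II}^-\!:\ -1<y<-a\,,\quad {\rm I}^-\!:\ -a<y<x\,. \label{regions}
\end{equation}
The acceleration horizons are at ${y=\pm a}$ and the black-hole horizons at ${y=\pm1}$.

Let ${f=g_{tt}}$ and ${\mu=g_{t\varphi}}$ denote the components of (\ref{seed}), and put ${\omega_0=\mu/f}$. Then
\begin{equation}
f=\frac{X\hS^2-YC^2}{\Omega^2\Sigma}\,,\qquad Sf+C\mu=\frac{X\hS}{\Omega^2}\,,\qquad \hC f-\hS\mu=-\frac{YC}{\Omega^2}\,, \label{fmu}
\end{equation}
and the determinant of the Killing block is $-\rho^2$, where ${\rho^2=XY/\Omega^4}$. Let $\star$ be $\rho$ times the Hodge dual in the $(u,v)$ plane,
\begin{equation}
\star\dd h\equiv\Omega^{-2}\,(Y\,h_{,v}\,\dd u-X\,h_{,u}\,\dd v)\,. \label{star}
\end{equation}
The twist potential $\chi$ of $\partial_t$ is defined by ${\star\dd\chi=f^2\dd\omega_0}$. In Appendix~A we show that
\begin{equation}
f=X(T^2+1)+CV_1\,,\qquad \chi=2XT+2S+CV_2\,, \label{fchi}
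\end{equation}
where
\begin{equation}
V_1=\frac{2(1+x^2)(1-y^2)(x+y)}{(x-y)\,\Delta}\,,\qquad V_2=\frac{4y\,(1-x^2)(x+y)}{(x-y)\,\Delta}\,. \label{V12}
\end{equation}
Both $f$ and $\chi$ are analytic in the full domain (\ref{domain}). For ${|y|<1}$ the twist can also be written as
\begin{equation}
\chi=2XT+2\,\frac{S^2+\hS^2/\Sigma}{S-\hS}\,. \label{chisign}
\end{equation}
\emph{Both terms have the sign of ${u-v}$.} The regularity of the new solution will follow from this fact.

\section{The new metric}
\label{sec_new}

\subsection{Explicit form}

Let ${n=n_1+\ii\,n_2}$ be a complex constant with ${n_1>0}$, and define
\begin{equation}
\Lambda=f+\ii\,\chi+n\,,\qquad \tchi=\chi+n_2\,,\qquad N=n_1^2+\tchi^2\,. \label{Lambda}
\end{equation}
The Ehlers--Harrison transformation along $\partial_t$, followed by a rescaling with a length $L$, gives
\begin{align}
\dd s^2&=L^2\bigg\{\frac{f}{|\Lambda|^2}\,(\dd t+\omega\,\dd\varphi)^2
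+|\Lambda|^2\bigg[\frac{\Sigma}{\Omega^2}\Big(\frac{\dd u^2}{X}+\frac{\dd v^2}{Y}\Big)-\frac{\rho^2}{f}\,\dd\varphi^2\bigg]\bigg\}, \label{metric}\\
A&=L\sqrt{n_1}\,\Big[\,\frac{f+n_1}{|\Lambda|^2}\,(\dd t+\omega\,\dd\varphi)-n_1\,\omega_0\,\dd\varphi\Big]. \label{potential}
\end{align}
The function $\omega$ can be integrated in closed form. It is
\begin{equation}
\omega=N\omega_0+b\,,\qquad C\,b=SN-(|n|^2-4)\,S-XG\,, \label{omega}
\end{equation}
where, with ${P\equiv\hS/\Omega^2=S(T^2+1)-2CT}$,
\begin{equation}
G=X\big[S(T^4+6T^2+1)-4CT(T^2+1)\big]-8T-Pf+2n_2\Big[2ST-C(T^2+1)-\frac{2}{k}\Big]. \label{G}
\end{equation}
The functions $G$ and $b$ are analytic in the full domain. In Appendix~B we verify that \emph{(\ref{metric})--(\ref{G}) solve the source-free Einstein--Maxwell equations for every $n$ with ${n_1>0}$}.

The family announced in (A) is given by
\begin{equation}
n=2\,\e^{\ii\eta}\,,\qquad L>0\,,\qquad 0<a<1\,,\qquad \cos\eta>0\,,\qquad |\sin\eta|<\frac{a\,(1-a^2)}{1+6a^2+a^4}\,, \label{range}
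\end{equation}
with ${t\in\mathbb{R}}$ and $\varphi$ of period ${2\pi k/\kappa}$. The last inequality is the same as ${|n_2|<\kappa/(k^2+\kappa^2)}$. It is sufficient for regularity, and we do not claim that it is sharp. The simplest choice ${n=2}$ is allowed for every~$a$.

\subsection{Limiting cases}

For real ${n\to\infty}$, with ${L=1/n}$ and ${t\to n^2t}$, the Maxwell field disappears and the seed (\ref{seed}) is recovered.

For ${n=2}$ and ${a\to0}$, put ${x=a\cos\theta}$, ${y=1/r}$, ${\varphi=k\phi/\kappa}$ and ${t=8\tilde t}$. Then ${\Lambda\to-4\ii y/(1-\ii y)}$ and ${\omega\,\dd\varphi\to0}$, so that
\begin{equation}
\dd s^2\to8L^2\Big[-(r^2-1)\,\dd\tilde t^{\,2}+\frac{\dd r^2}{r^2-1}+\dd\theta^2+\sin^2\!\theta\,\dd\phi^2\Big].
\end{equation}
This is the Bertotti--Robinson metric. The NUT throat of the seed has been converted into a charged throat, which for ${a>0}$ opens into regions with acceleration horizons. From now on we set ${L=1}$, except in Sec.~\ref{sec_area}.

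\section{Regularity and analytic extension}
\label{sec_reg}

\subsection{The function $\Lambda$ has no zeros}

An Ehlers--Harrison transformation can create singularities at the zeros of $\Lambda$. \emph{For the parameters (\ref{range}) there are no such zeros in the full domain.}

Where ${\Y\le0}$, the first formula in (\ref{fmu}) gives ${f\ge0}$, so that ${{\rm Re}\,\Lambda\ge n_1>0}$. It remains to consider ${a<|y|<1}$. There ${|\hS|>\kappa\ge|S|}$, which implies ${|S-\hS|\le2|\hS|}$ and ${\hC/|\hS|<k/\kappa}$. From (\ref{chisign}) we obtain
\begin{equation}
|\chi|\ge\frac{|\hS|}{\Sigma}\ge\frac{1}{C\hC/|\hS|+|S|}\ge\frac{\kappa}{k^2+\kappa^2}>|n_2|\,.
\end{equation}
Therefore ${{\rm Im}\,\Lambda\ne0}$ in these regions.

\subsection{The inverse metric}

The apparent singularities of (\ref{metric}) at ${f=0}$ disappear in the inverse metric. For the seed,
\begin{equation}
\frac{\Sigma}{\Omega^2}\Big[\frac{\Pi_t^2}{f}-\frac{f}{\rho^2}(\Pi_\varphi-\omega_0\Pi_t)^2\Big]
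=\frac{(C\,\Pi_\varphi+S\,\Pi_t)^2}{X}-\frac{(\hC\,\Pi_t-\hS\,\Pi_\varphi)^2}{Y}\,.
\end{equation}
We apply this identity with ${\Pi_t=Np_t}$ and ${\Pi_\varphi=p_\varphi-b\,p_t}$, and use ${|\Lambda|^2-N=f(f+2n_1)}$. The inverse of (\ref{metric}) becomes
\begin{equation}
\D\,g^{ab}p_ap_b=Xp_u^2+\frac{J^2}{X}+Yp_v^2-\frac{E^2}{Y}+\U\,, \label{form}
\end{equation}
where
\begin{align}
\D&=\frac{\Sigma}{\Omega^2}\,|\Lambda|^2\,, & J&=C\,p_\varphi+\big[(|n|^2-4)S+XG\big]\,p_t\,,\nonumber\\
\U&=\frac{\Sigma}{\Omega^2}\,(f+2n_1)(|\Lambda|^2+N)\,p_t^2\,, & E&=(\hC N+\hS\,b)\,p_t-\hS\,p_\varphi\,. \label{DJUE}
\end{align}
Two further identities, derived in Appendix~B, are
\begin{equation}
J_{,v}=\frac{X}{\Omega^2}\big[4\tchi\,(S-CT)-C\chi_{,u}\big]\,p_t\,,\qquad
E_{,u}=\frac{Y}{\Omega^2}\big[4\tchi\,(ST-C)-\hS\chi_{,v}\big]\,p_t\,. \label{JvEu}
\end{equation}

The form (\ref{form}) is preserved by a change of the radial coordinate ${v\to\tilde v}$, under which $E$ is multiplied by $\dd\tilde v/\dd v$ and $Y$ by its square. In the coordinate $y$ we thus replace $Y$ by $\Y$, and $E$ by
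\begin{equation}
(1-y^2)E=\big[(1+y^2)N+2y\,b\big]\,p_t-2y\,p_\varphi\,. \label{Ey}
\end{equation}
The expression in the coordinate $1/y$ is the same up to sign.

The rest of this section, and Sec.~\ref{sec_crit}, apply to any stationary axisymmetric Lorentzian metric of the form (\ref{form}) with the following properties. Here $v$ denotes any local radial coordinate.
\begin{itemize}
\item[(R1)] The function $X(u)$ is analytic and positive between two simple zeros, and $Y(v)$ is analytic with finitely many zeros, all simple. The function $\D$, the linear forms $J,E$ and the quadratic form $\U$ in ${(p_t,p_\varphi)}$ are analytic in $(u,v)$, and ${\D>0}$.
\item[(R2)] Where ${X=0}$, the form $J$ is independent of $v$. Where ${Y=0}$, the form $E$ is independent of $u$, and its coefficient of $p_t$ is nonzero.
\item[(R3)] The density $\sqrt{-g}$ in the coordinates ${(t,\varphi,u,v)}$ is analytic and nonzero.
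\end{itemize}

\emph{The family (\ref{range}) has these properties.} Since ${\Lambda\ne0}$, (R1) is clear. The density is $\D/\Omega^2$, which becomes ${\D\,(1-x^2)/(x-y)^2}$ in the coordinate $y$ and is also regular in $1/y$. This gives (R3). The statement about $J$ in (R2) is explicit in (\ref{DJUE}). By (\ref{JvEu}), the $u$-derivative of (\ref{Ey}) is
\begin{equation}
\Y\,\frac{1-x^2}{(x-y)^2}\,\big[4\tchi\,(ST-C)-2y\,\chi_{,y}\big]\,p_t\,. \label{Eyu}
\end{equation}
At a zero $y_j$ of $\Y$, the form (\ref{Ey}) therefore equals ${2y_j(\omega_j\,p_t-p_\varphi)}$ with a constant $\omega_j$. Each horizon meets an axis within the domain, and there ${b=SN/C}$. At such a point we find
\begin{equation}
\omega_j=\frac{N\Delta}{2y_j(1+x^2)}\ne0\,. \label{omegaj}
\end{equation}

\subsection{Character of the axes}
\label{sec_axes}

Near a zero $u_i$ of $X$ we have ${J=J_i+X\cdot(\hbox{analytic})}$, where $J_i$ has constant coefficients. Suppose that ${J_i=\pm\frac12X'(u_i)\,p_\phi}$, where $\phi$ is an angle of period $2\pi$. Then ${Xp_u^2+J_i^2/X}$ is the inverse of the two-metric
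\begin{equation}
\frac{\dd u^2}{X}+\frac{4X}{X'(u_i)^2}\,\dd\phi^2\,, \label{polar}
\end{equation}
which is analytic at its pole ${u=u_i}$ in Cartesian coordinates. The remainder ${(J^2-J_i^2)/X}$ is a combination of products of Killing vectors with analytic coefficients. The form ${\dd u\wedge\dd\phi}$ is a regular area form at the pole, so (R3) shows that the metric is nondegenerate there. The axis is then \emph{regular}. An axis which is not regular is a \emph{string}, and we remove it from the manifold.

For (\ref{metric}) we have ${|X'(\pm u_0)|=2\kappa}$ and
\begin{equation}
J_\pm=k\,p_\varphi\pm\kappa\,(|n|^2-4)\,p_t\,.
\end{equation}
The factor ${|n|^2-4}$ is an effective NUT parameter. \emph{For ${|n|=2}$ both axes are regular at the same time}, with the common angle ${\phi=\kappa\varphi/k}$. The coordinates $(u,\phi)$ then parametrize a smooth sphere, and no identification of $t$ is needed.

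\subsection{Extension across the horizons}
\label{sec_ext}

We follow the construction used for the Kerr metric \cite{BL,Carter}. Let $v_j$ be a zero of $Y$, and let $v$ be a coordinate which covers both adjacent regions. By (R2) there are Killing coordinates $(\tau,\phi)$ such that $\partial_\phi$ is proportional to $\partial_\varphi$ and ${E_j\equiv E|_{v_j}=\frac12Y'(v_j)\,p_\tau}$. Define $w(v)$ and the Kruskal coordinates $z_\pm$ by
\begin{equation}
\frac{\dd w}{w}=Y'(v_j)\,\frac{\dd v}{Y}\,,\qquad z_+z_-=w\,,\qquad |z_+/z_-|=\e^{2\tau}\,,
\end{equation}
where $w$ is analytic with a simple zero at $v_j$. The conjugate momenta $p_\pm$ satisfy ${p_\tau=z_+p_+-z_-p_-}$ and ${Yp_v=\frac12Y'(v_j)(z_+p_++z_-p_-)}$. Hence
\begin{equation}
Yp_v^2-\frac{E^2}{Y}=Y'(v_j)^2\,\frac{w}{Y}\,p_+p_--\frac{E^2-E_j^2}{Y}\,. \label{kruskal}
\end{equation}
Both terms are analytic, and $w/Y$ has no zero. Since ${\dd z_+\wedge\dd z_-=\pm\dd w\wedge\dd\tau}$, the metric is nondegenerate by (R3). We have obtained an analytic \emph{Kruskal chart} containing a bifurcate Killing horizon and two copies of each adjacent region.

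Start with one such chart. Whenever one of its four quadrants is bounded by a second zero of $Y$, attach a new Kruskal chart of that zero, identifying one quadrant by means of ${(t,\varphi,u,v)}$. Repeating this gives a countable tree of charts, whose union is the \emph{extended spacetime} $\mathcal{M}$.

The manifold $\mathcal{M}$ is Hausdorff. Points with different $v$ are separated by $v$. The preimage of a small interval of $v$ is a disjoint union of open sets, each contained in one chart, and this separates points with equal $v$. The Killing vectors $\partial_t$ and $\partial_\varphi$ are defined on all of $\mathcal{M}$.

The Maxwell field extends as well. The component ${A_t=\sqrt{n_1}\,{\rm Re}(1/\Lambda)}$ is analytic in the full domain, and so is
\begin{equation}
A_\varphi=\sqrt{n_1}\;\frac{(f+n_1)\,b+\mu\,(N-n_1f-2n_1^2)}{|\Lambda|^2}\,.
\end{equation}
On each axis and horizon, both $\omega$ and $\omega_0$ are constant wherever ${f\ne0}$. The contraction of $A$ with the generator ${\partial_\varphi-\omega\,\partial_t}$ is therefore the constant ${-n_1^{3/2}\omega_0}$. After this constant is removed by a local gauge transformation, the coefficient of $\dd\phi$ is divisible by $X$, or that of $\dd\tau$ by $w$. Since ${X\,\dd\phi}$ and ${w\,\dd\tau}$ are analytic one-forms, $\dd A$ is analytic on~$\mathcal{M}$.

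Thus, for the family (\ref{range}), \emph{the metric and the Maxwell field are analytic everywhere on $\mathcal{M}$, including the axis and the interior of the black holes}.

\section{Geodesic completeness}
\label{sec_geo}

Finite curvature does not imply completeness. A geodesic could escape to infinity, cross infinitely many horizons, or run along a horizon within a finite affine length. The form (\ref{form}) does not provide a Carter constant, but it provides a quantity whose growth can be controlled.

\subsection{A criterion for completeness}
\label{sec_crit}

Consider a geodesic with affine parameter $s$ and ${g^{ab}p_ap_b=-\epsilon}$, where $\epsilon$ has any sign. The momenta $p_t$ and $p_\varphi$ are conserved. Let a dot denote the derivative with respect to a Mino-type parameter $\xi$ \cite{Mino}, defined by ${\dd s=\D\,\dd\xi}$. The geodesic is then an orbit of the Hamiltonian ${\frac12\D\,(g^{ab}p_ap_b+\epsilon)}$ on its zero level. Put
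\begin{equation}
\K\equiv Xp_u^2+\frac{J^2}{X}\ge0\,,\qquad \V\equiv\U+\epsilon\,\D\,.
\end{equation}
Hamilton's equations give ${\dot u=Xp_u}$, ${\dot v=Yp_v}$ and
\begin{equation}
\dot u^2+J^2=X\K\,,\qquad \dot v^2=E^2-Y(\K+\V)\,,\qquad
\dot\K=2J\,\frac{J_{,v}}{X}\,\dot v+\dot u\,\Big(2E\,\frac{E_{,u}}{Y}-\V_{,u}\Big). \label{eom}
\end{equation}
By (R2), the quotients $J_{,v}/X$ and $E_{,u}/Y$ are analytic, and $\K$ is an analytic function on $T^*\mathcal{M}$. These relations therefore hold also on the horizons and on regular axes.

Suppose that infinity is located at ${u=v}$, in the sense that the domain of $(u,v)$ becomes compact when a neighbourhood of this boundary is removed. Near infinity define
\begin{equation}
Z=\frac{1}{|u-v|}\,,\qquad R=1+Z+XZ^2\,,\qquad H=\frac{\D}{Z^2}\,,
\end{equation}
and extend $Z$ to the rest of the domain as a smooth positive function. We write $\lesssim$ for an inequality up to a constant which may depend on the metric and on $p_t,p_\varphi,\epsilon$. The growth conditions we need, for large $Z$, are
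\begin{gather}
|Y|Z^2\lesssim R\,,\qquad 1\lesssim\sqrt H\lesssim R\lesssim Z\sqrt H\,,\qquad |E|\lesssim H\,,\qquad |Y\V|\lesssim H^2\,,\nonumber\\
\Big|\frac{J_{,v}}{X}\Big|+\Big|\frac{E_{,u}}{Y}\Big|\lesssim Z^3\sqrt H\,,\qquad |\V_{,u}|\lesssim Z^3H^{3/2}\,. \label{growth}
\end{gather}

\emph{If (R1)--(R3) and (\ref{growth}) hold, an inextendible geodesic of $\mathcal{M}$ can end at a finite value of $s$ only by approaching a string, and then ${J_i=0}$ for that string.} The proof has two steps.

\subsubsection{Bounds on the position and on $\K$}

For large $Z$, both $\sqrt X$ and $\sqrt{|Y|}$ are bounded by a multiple of $\sqrt R/Z$. The first two relations in (\ref{eom}) give
\begin{equation}
|\dot u|+|J|\lesssim\frac{\sqrt{R\K}}{Z}\,,\qquad |\dot v|\lesssim H+\frac{\sqrt{R\K}}{Z}\,.
\end{equation}
The definition of $R$ implies ${|R_{,u}|+|R_{,v}|\lesssim Z^2+XZ^3\lesssim ZR}$. We divide by ${\D=Z^2H}$ and use the inequalities ${\sqrt H\lesssim R\lesssim Z\sqrt H}$ to obtain
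\begin{align}
\Big|\frac{\dd R}{\dd s}\Big|&\lesssim\frac{R}{Z}+\frac{R^{3/2}\sqrt\K}{Z^2H}\lesssim R+\sqrt{\frac{\K}{R}}\,,\\
\Big|\frac{\dd\K}{\dd s}\Big|&\lesssim\frac{\sqrt{R\K}}{Z^3H}\Big[Z^3H^{3/2}+Z^2\sqrt{HR\K}\,\Big]
=\sqrt{RH\K}+\frac{R\,\K}{Z\sqrt H}\lesssim R^{3/2}\sqrt\K+\K\,.
\end{align}
Since ${2R^{3/2}\sqrt\K\le R^3+\K}$, the function ${\Theta\equiv R^3+\K}$ satisfies
\begin{equation}
\Big|\frac{\dd\Theta}{\dd s}\Big|\lesssim\Theta\,. \label{gronwall}
\end{equation}

Where $Z$ is bounded, $(u,v)$ lies in a compact set covered by finitely many radial charts. There $\D$ is bounded below, and all the coefficients in (\ref{eom}) are bounded. Hence ${|\dot u|+|\dot v|\lesssim1+\sqrt\K}$ and ${|\dot\K|\lesssim1+\K}$, so (\ref{gronwall}) holds there too. By Gr\"onwall's inequality, \emph{$Z$ and $\K$ are bounded on every finite interval of $s$}.

\subsubsection{Continuation of the geodesic}

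Suppose that the geodesic is defined for ${0\le s<s_*<\infty}$. By the first step, $(u,v)$ stays in a compact subset of the domain. The range of $\xi$ is therefore finite, and $\dot u$, $\dot v$ are bounded. Consequently $(u,v)$ converges to a point $(u_*,v_*)$ of the domain. If ${X(u_*)=0}$, then ${J^2\le X\K}$ shows that the conserved quantity $J_i$ vanishes. Assume now that $u_*$ does not lie on a string. We show that the geodesic continues.

If ${X(u_*)>0}$, put ${\mathcal{S}=Xp_u^2}$. If $u_*$ lies on a regular axis, let $\mathcal{S}$ be the inverse of the regular two-metric (\ref{polar}), evaluated on the momentum, and use Cartesian coordinates at the pole. In both cases ${\K-\mathcal{S}}$ is bounded near $(u_*,v_*)$. Thus $\mathcal{S}$ and the angular components of the momentum are bounded.

If ${Y(v_*)\ne0}$, the geodesic eventually stays in one region. The momentum ${p_v=\dot v/Y}$ is bounded, and Hamilton's equations show that all coordinate velocities are bounded.

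If ${Y(v_*)=0}$, the geodesic eventually stays in one Kruskal chart. By (\ref{kruskal}), twice the Hamiltonian is
\begin{equation}
\mathcal{S}+c(w)\,p_+p_-+\mathcal{W}(u,w,p_\tau,p_\phi)\,,\qquad w=z_+z_-\,,\qquad p_\tau=z_+p_+-z_-p_-\,,
\end{equation}
where ${c\ne0}$ and $\mathcal{W}$ are analytic. The Hamiltonian vanishes, so the product $p_+p_-$ is bounded. Hamilton's equations read
\begin{equation}
2\dot z_\pm=c\,p_\mp\pm\mathcal{W}_{,p_\tau}z_\pm\,,\qquad
2\dot p_\pm=-\big(c_{,w}\,p_+p_-+\mathcal{W}_{,w}\big)\,z_\mp\mp\mathcal{W}_{,p_\tau}\,p_\pm\,.
\end{equation}
Along the given orbit this is a \emph{linear system with bounded coefficients} for $(z_\pm,p_\pm)$. These four quantities are therefore bounded on the finite range of $\xi$. The angular velocities are bounded as before.

In both cases the orbit stays in a compact subset of $T^*\mathcal{M}$, so it continues beyond $s_*$. This proves the criterion.

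\subsection{The new family}

We verify (\ref{growth}) for the parameters (\ref{range}). Near infinity, $v$ is bounded and ${T^2=Z^2+O(1)}$. From (\ref{fchi}) and (\ref{V12}),
\begin{equation}
f=XZ^2+O(Z)\,,\qquad \chi=O(Z)\,,\qquad \partial f=O(ZR)\,,\qquad \partial\chi=O(Z^2)\,,
\end{equation}
where $\partial$ stands for $\partial_u$ or $\partial_v$. Moreover, ${X+S^2\ge k-1>0}$, so (\ref{chisign}) gives ${|\chi|\gtrsim Z}$. It follows that $|\Lambda|$ is comparable to $R$ for large $Z$, and that \emph{$H$ is comparable to $R^2$}. Since ${X+Y=\hC-C=O(1/Z)}$, we also have ${|Y|Z^2\lesssim R}$.

Every term of $XG$ in (\ref{G}) is $O(R^2)$, and so are $N$, $b$ and $E$. From (\ref{DJUE}) we read off ${\V=O(Z^2R^3)}$ and ${\V_{,u}=O(Z^3R^3)}$, so that ${Y\V=O(R^4)}$. Finally, (\ref{JvEu}) shows that $J_{,v}/X$ and $E_{,u}/Y$ are ${O(Z^4)}$, hence $O(Z^3R)$. All the conditions (\ref{growth}) hold.

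There are no strings in this family. Therefore \emph{all timelike, null and spacelike geodesics of $\mathcal{M}$ are complete}. In particular, $\mathcal{M}$ has no further extension. This proves statement (A).

\subsection{The vacuum metric of type I}

The metric (\ref{typeI}) has the form (\ref{form}) with ${(u,v)=(x,y)}$ and
\begin{equation}
\D=\frac{H}{\alpha^2(x-y)^2}\,,\qquad J=p_\varphi-\omega\,p_t\,,\qquad E=H\,p_t\,,\qquad \U=0\,,
\end{equation}
where $X,Y,H,\omega$ are now the functions of Sec.~\ref{intro}. This $H$ differs from $\D/Z^2$ only by a constant factor, and ${\sqrt{-g}=H/[\alpha^4(x-y)^4]}$. Let ${\lambda\ne0}$ and ${0<2\alpha M<1}$. For finite ${y\ne x}$ the properties (R1)--(R3) are immediate from (\ref{typeIfun}).

In the coordinate ${\tilde y=1/y}$, the function $Y$ becomes ${\tilde y\,(1-\tilde y^2)(\tilde y+2\alpha M)}$. The quantities $\D$, $E/p_t$ and $\sqrt{-g}$ become nonzero analytic multiples of
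\begin{equation}
\tilde y^2H=\tilde y^2+\lambda^2\,\frac{(1-\tilde y^2)^2(\tilde y+2\alpha M)^2}{(1-x\tilde y)^4}\,,
\end{equation}
the multiple being constant for $E/p_t$. At ${\tilde y=0}$ this equals the positive constant $(2\alpha M\lambda)^2$. Thus (R1)--(R3) hold also at the fourth horizon ${y=\infty}$.

Near infinity, ${X+Y=O(1/Z)}$ and $\sqrt H$ is comparable to ${1+|Y|Z^2}$. Hence ${|Y|Z^2\lesssim R}$ and ${\sqrt H\lesssim R\lesssim Z+|Y|Z^2\lesssim Z\sqrt H}$. Direct differentiation gives
\begin{equation}
\frac{\omega_{,y}}{X}=O(Z^3)\,,\qquad \frac{H_{,x}}{Y}=O(|Y|Z^5)=O(Z^3\sqrt H)\,,\qquad \D_{,x}=O(Z^3H)\,,
\end{equation}
and ${|Y\D|\lesssim H^{3/2}}$. These are the conditions (\ref{growth}). \emph{Every geodesic which does not end on a string is therefore complete.} In particular, this is so whenever ${p_\varphi\ne2\lambda(1\pm2\alpha M)\,p_t}$ for both signs.

\subsection{The vacuum metric of type D}

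The type~D accelerating NUT metric \cite{AstD,OPA,Hong1} has the form (\ref{form}) with ${(u,v)=(x,r)}$, ${\U=0}$ and
\begin{align}
X&=(1-x^2)(1-2\alpha mx-\alpha^2l^2x^2)\,, & J&=(1+\alpha^2l^2x^2)\,p_\varphi+2lx\,p_t\,,\nonumber\\
Y&=(1-\alpha^2r^2)(r^2-2mr-l^2)\,, & E&=(r^2+l^2)\,p_t-2\alpha lr\,p_\varphi\,,\\
\D&=\frac{(r+\alpha l^2x)^2+l^2(1+\alpha rx)^2}{(1-\alpha rx)^2}\,, & \sqrt{-g}&=\frac{\D}{(1-\alpha rx)^2}\,.\nonumber
\end{align}
For ${\alpha>0}$, ${l\ne0}$ and ${2\alpha|m|<1-\alpha^2l^2}$ it satisfies (R1)--(R3). In the coordinate ${v=1/(\alpha r)}$, infinity is at ${v=x}$, and $\D/Z^2$ is analytic and positive up to it.

Here the first step of the proof is simpler. Since ${J_{,v}=0=E_{,u}}$, the relations (\ref{eom}) give directly ${|\dd Z/\dd s|\lesssim Z+\sqrt\K}$ and ${|\dd\K/\dd s|\lesssim Z\sqrt\K}$ for large $Z$. Thus (\ref{gronwall}) holds with ${\Theta=Z^2+\K}$. The second step is unchanged. This completes the proof of statement (B).

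\section{Physical interpretation of the new metric}
\label{sec_phys}

\subsection{A pair of accelerating black holes}

The horizons are arranged as in the spacetime (\ref{typeI}) \cite{PV}. At ${y=a}$ the pole ${x=a}$ is at infinity, so the bifurcation surface is a noncompact plane. The generator ${\omega_j\partial_t-\partial_\varphi}$ acts as a boost about it. The corresponding Kruskal chart contains two copies of the region II$^+$, each bounded by its own black-hole horizon ${y=1}$. These two black holes move along the orbits of the boost, in opposite directions. \emph{Nothing is attached to them}, and the only matter is the Maxwell field.

The bifurcation surface at ${y=1}$ is a smooth sphere. The manifold $\mathcal{M}$ is a tree of simply connected charts with connected overlaps, so it is time-orientable, and each null hypersurface ${z_\pm=0}$ separates it. A future-directed causal curve can cross such a hypersurface in one direction only. Having entered the region III, it cannot return to the regions II$^+$ and I$^+$ from which it came. The horizon ${y=1}$ is an event horizon in this sense. Beyond the region III lies a second exterior II$^-\cup{}$I$^-$, which is also free of singularities.

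\subsection{Area and charge}
\label{sec_area}

On the horizon ${y=1}$ we have ${f=2X}$, ${\chi=2(S-k)}$ and ${\Sigma/\Omega^2=2\e^{4u}}$. From (\ref{omegaj}), the value of $\omega$ there is ${\omega_b=8(k-\sin\eta)/k}$. The area element is ${2L^2\omega_b\,\e^{2u}\,\dd u\,\dd\varphi}$. The horizon ${y=-1}$ is obtained by ${\eta\to-\eta}$. The two areas are
\begin{equation}
{\rm Area}_\pm=32\pi L^2\,(k\mp\sin\eta)\,. \label{area}
\end{equation}

On the horizon, ${A_\varphi=\omega_bA_t+\hbox{const.}}$, and the same holds for the dual potential. The magnetic and electric fluxes are thus given by the change of ${(2\pi k/\kappa)\,L\,\omega_b\sqrt{n_1}/\Lambda}$ between the poles. There ${\Lambda_\pm=n-2\ii(k\mp\kappa)}$, so that ${|\Lambda_+-\Lambda_-|=4\kappa}$ and ${|\Lambda_+\Lambda_-|=8(k-\sin\eta)}$. Dividing the fluxes by $4\pi$, we obtain
\begin{equation}
Q_{\rm e}^2+Q_{\rm m}^2=8L^2\cos\eta\,. \label{charge}
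\end{equation}
The charge can be made purely electric by a duality rotation. The invariants (\ref{area}) and (\ref{charge}) determine $L$, $\eta$ and $a$, so the family has \emph{three essential parameters}.

\subsection{Regions with closed timelike curves}

In the spacetime (\ref{typeI}), closed timelike circles surround the spinning strings \cite{PV}. In the new family the axis is regular, so the orbits of $\partial_\varphi$ are spacelike in a neighbourhood of it. They are not spacelike everywhere, however.

Approach the corner ${x=y=a}$ at infinity from within II$^+$, with a fixed ratio of ${\mathsf{X}=X/\Omega^2}$ and ${\mathsf{Y}=Y/\Omega^2}$. With ${\Sigma_0=k^2+\kappa^2}$, the leading terms of (\ref{fmu}), (\ref{chisign}) and (\ref{omega}) are
\begin{equation}
f\approx\frac{\kappa^2\mathsf{X}-k^2\mathsf{Y}}{\Sigma_0}\,,\quad
\chi\approx-\frac{k\kappa\,(\mathsf{X}+\mathsf{Y})}{\Sigma_0}\,,\quad
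|\Lambda|^2\approx\frac{\kappa^2\mathsf{X}^2+k^2\mathsf{Y}^2}{\Sigma_0}\,,\quad
f\omega\approx\frac{k\kappa\,\mathsf{X}\mathsf{Y}(\mathsf{X}+\mathsf{Y})}{\Sigma_0}\,.
\end{equation}
We insert these into ${g_{\varphi\varphi}=(f^2\omega^2-\mathsf{X}\mathsf{Y}|\Lambda|^4)/(f|\Lambda|^2)}$. Asymptotically, $g_{\varphi\varphi}$ has the sign of ${k\,\mathsf{Y}^{3/2}-\kappa\,\mathsf{X}^{3/2}}$. \emph{Closed timelike circles therefore occur far from the axis, in directions close to the acceleration horizon.} Notice also that $|\Lambda|$ grows without bound at infinity, as it does in Ernst's solution \cite{Ernst76}. We make no claim of asymptotic flatness.

\section{Concluding summary}

We have shown that an accelerating black hole in Einstein--Maxwell theory needs neither a string nor an interior singularity. In particular:

\begin{itemize}
\item In Sec.~\ref{sec_new} we obtained the explicit solution (\ref{metric})--(\ref{G}) from the type~D accelerating NUT metric with ${m=0}$.

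\item For ${|n|=2}$ both parts of the axis are regular. There is no conical defect and no Misner string, and the black-hole horizons are spheres.

\item The twist potential (\ref{chisign}) is bounded away from zero wherever $\partial_t$ can be timelike. For the parameters (\ref{range}), the transformation therefore creates no singularity.

\item In Sec.~\ref{sec_geo} we proved a completeness criterion for metrics of the form (\ref{form}) which does not assume separability. It shows that the extension of the new family is geodesically complete.

\item The same method shows that the vacuum accelerating NUT metrics of types I and D are complete except for geodesics ending on their strings. For type~I this strengthens the absence of curvature singularities found in \cite{PV}.

\item Closed timelike curves remain far from the axis of the new family. Our regularity argument also requires ${n_1>0}$, that is, a nonzero Maxwell field.
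\end{itemize}

We leave open whether an accelerating black hole can be complete and string-free while also having a causal exterior.

\appendix

\section{The twist potential of the seed}

Put ${\sigma=u+v}$. We use the elementary identities
\begin{gather}
T_{,v}=T^2-1=\Omega^{-2}\,,\qquad ST-C=\frac{\sinh\sigma}{\Omega}\,,\qquad S-CT=-\frac{\cosh\sigma}{\Omega}\,,\qquad S-\hS=2\Omega\cosh\sigma\,,\nonumber\\
C\tanh2\sigma=S+\frac{\hS}{\Sigma}\,,\qquad C\sinh\sigma-\hS\cosh\sigma=\Omega\Sigma\,,\qquad
B\equiv\frac{2S\hS}{\Omega^2\Sigma}=T^2-1-\frac{T^2+1}{\Sigma}\,. \label{elem}
\end{gather}
In these variables the functions (\ref{V12}) are
\begin{equation}
V_1=\frac{2C\sinh\sigma}{\Omega\Sigma}=1-\frac1\Sigma+T\tanh2\sigma\,,\qquad
V_2=\frac{2\hS\sinh\sigma}{\Omega\Sigma}=T\Big(1-\frac1\Sigma\Big)-\tanh2\sigma\,. \label{Vhyp}
\end{equation}
The formula for $f$ in (\ref{fchi}) follows from (\ref{fmu}), because ${Y=\hC-C-X}$, ${\hS^2+C^2=\Sigma\cosh2(u-v)}$ and ${C-\hC=2\Omega\sinh\sigma}$. Also, ${CV_2=2\hS(S+\hS/\Sigma)/(S-\hS)}$, so the two expressions (\ref{fchi}) and (\ref{chisign}) for $\chi$ agree. Finally, (\ref{elem}) and (\ref{Vhyp}) give ${(ST-C)V_1+(S-CT)V_2=2(ST-C)}$, whence
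\begin{equation}
(ST-C)\,f+(S-CT)\,\chi=X\,(ST^3+3ST-3CT^2-C)-2\,. \label{linrel}
\end{equation}

It remains to check that $\chi$ is the twist potential. We eliminate $\mu$ from ${\star\dd\chi=f\,\dd\mu-\mu\,\dd f}$ by the last two relations in (\ref{fmu}). Using ${(C/\Omega^2)_{,u}=2(S-CT)/\Omega^2}$ and ${(\hS/\Omega^2)_{,v}=2(ST-C)/\Omega^2}$, we obtain
\begin{equation}
\hS\,\chi_{,v}=2(S-CT)\,f-Cf_{,u}\,,\qquad C\chi_{,u}=\hS f_{,v}-2(ST-C)\,f\,. \label{twist}
\end{equation}
This system is integrable because the seed is a vacuum solution. From (\ref{fmu}),
\begin{equation}
f_{,u}=-\frac{2S\hS^2+4YCS}{\Omega^2\Sigma}-2f\,(T+\tanh2\sigma)\,,
\end{equation}
so the first equation in (\ref{twist}) becomes ${\chi_{,v}=(2X+C)B+2f/\Sigma}$. Differentiating (\ref{Vhyp}) gives ${V_{2,v}=B+2V_1/\Sigma}$. The function $\chi$ in (\ref{fchi}) therefore satisfies this equation.

The twist potential can thus differ from (\ref{fchi}) only by a function of $u$, and it suffices to check the second equation at ${y=1}$. There ${T=-1}$, ${T_{,y}=S+C}$, ${V_1=0}$, ${V_{1,y}=2C}$ and ${V_2=-2}$. Hence ${f=2X}$ and ${\hS f_{,v}=2yf_{,y}=4C^2-4X(S+C)}$. The equation reduces to ${\chi_{,u}=4C}$, which is satisfied by ${\chi=2(S-k)}$.

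\section{The field equations}

We use the Ernst formulation \cite{Ernst68} of the equations ${R_{ab}=2F_{ac}F_b{}^c-\frac12g_{ab}F_{cd}F^{cd}}$, ${\nabla_aF^{ab}=0}$, where ${F=\dd A}$. Consider a stationary axisymmetric metric ${g_{tt}(\dd t+\omega\,\dd\varphi)^2-(\rho^2/g_{tt})\,\dd\varphi^2+h}$, where $h$ is the metric of the $(u,v)$ plane. Its complex potentials are defined by
\begin{align}
{\rm Re}\,\Phi&=A_t\,, & \star\,\dd\,{\rm Im}\,\Phi&=g_{tt}\,(\dd A_\varphi-\omega\,\dd A_t)\,,\nonumber\\
{\rm Re}\,\mathcal{E}&=g_{tt}+|\Phi|^2\,, & \star\big[\dd\,{\rm Im}\,\mathcal{E}-2\,{\rm Im}(\bar\Phi\,\dd\Phi)\big]&=g_{tt}^2\,\dd\omega\,. \label{ernst}
\end{align}
Our $\mathcal{E}$ has the opposite sign to the usual one. For complex $c$ and real $n_2$, the maps
\begin{equation}
(\mathcal{E},\Phi)\to(\mathcal{E}+2\bar c\,\Phi+|c|^2+\ii\,n_2,\ \Phi+c)\,,\qquad (\mathcal{E},\Phi)\to(1/\mathcal{E},\ \Phi/\mathcal{E})\,,
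\end{equation}
with $\rho$ and ${g_{tt}\,h}$ kept fixed, take solutions into solutions. The equations (\ref{ernst}) for the new $\omega$ and $A_\varphi$ are then integrable, see \cite{Harrison} and Chapter~34 of \cite{Stephani}. We apply these maps in an open set where ${f<0}$. The field equations then hold everywhere by analyticity.

Starting from ${(f+\ii\chi,\,0)}$ with ${c=\sqrt{n_1}}$, we arrive at ${\mathcal{E}=1/\Lambda}$ and ${\Phi=\sqrt{n_1}/\Lambda}$. Thus ${g_{tt}=f/|\Lambda|^2}$ and ${h\to|\Lambda|^2h}$, as in (\ref{metric}). The last equation in (\ref{ernst}) becomes
\begin{equation}
f^2\,\dd\omega=\star\big[(N-f^2)\,\dd\chi+2f\tchi\,\dd f\big]\,. \label{domega}
\end{equation}
The potential (\ref{potential}) has ${A_\varphi=\omega A_t-n_1^{3/2}\omega_0}$. By (\ref{domega}) and ${f^2\dd\omega_0=\star\dd\chi}$, the equation for $A_\varphi$ in (\ref{ernst}) reduces to
\begin{equation}
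(f+n_1)(N-f^2)-n_1|\Lambda|^2=f\,\big[\tchi^2-(f+n_1)^2\big]\,,
\end{equation}
which is an identity.

To solve (\ref{domega}), write ${\omega=N\omega_0+b}$. Then
\begin{equation}
\dd b=-\star\dd\chi+\frac{2\tchi}{f}\,(\star\dd f-\mu\,\dd\chi)\,.
\end{equation}
With the help of (\ref{fmu}), the two components of this equation can be written as
\begin{align}
(SN-Cb)_{,v}&=\frac{X}{\Omega^2}\Big[\frac{2\tchi}{f}\,(\hS\chi_{,v}+Cf_{,u})-C\chi_{,u}\Big],\nonumber\\
(\hC N+\hS b)_{,u}&=\frac{Y}{\Omega^2}\Big[\frac{2\tchi}{f}\,(\hS f_{,v}-C\chi_{,u})-\hS\chi_{,v}\Big].
\end{align}
By (\ref{twist}), these are exactly the relations (\ref{JvEu}).

At fixed $u$ we use $T$ as the variable, so that ${\partial_v=\Omega^{-2}\partial_T}$. The second equation in (\ref{twist}) then reads ${C\chi_{,u}=Pf_{,T}-P_{,T}f}$, with ${P_{,T}=2(ST-C)}$. For the ansatz (\ref{omega}), the first relation in (\ref{JvEu}) becomes
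\begin{equation}
G_{,T}=-(Pf)_{,T}+4\big[(ST-C)\,f+(S-CT)\,\chi\big]+4n_2\,(S-CT)\,.
\end{equation}
In view of (\ref{linrel}), it is satisfied by (\ref{G}).

The true function $b$ can therefore differ from (\ref{omega}) only by a function of $u$. By (\ref{Eyu}), this function is fixed, up to a constant, by the requirement that ${N+b}$ be constant at ${y=1}$. There ${P=2\e^{2u}}$ and ${\chi=-2(X+\e^{-2u})}$, so that
\begin{equation}
N=|n|^2-4n_2(X+\e^{-2u})+4(X+\e^{-2u})^2\,,\qquad G=4X\e^{2u}+8-4n_2\Big(\e^{2u}+\frac1k\Big).
\end{equation}
Substitution into (\ref{omega}) gives
\begin{equation}
C\,(N+b)=\e^{2u}N-(|n|^2-4)\,S-XG=C\,\Big(|n|^2+4-\frac{4n_2}{k}\Big).
\end{equation}
Hence ${N+b}$ is constant on this horizon, and (\ref{omega}), (\ref{G}) solve (\ref{domega}).

\end{document}
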